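\documentclass{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{frontmatter}
\title{\textbf{Fixation probabilities on superstars, and the limits of amplification}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Some population structures make the fixation of a beneficial mutant almost certain. For the superstar, Jamieson-Lane and Hauert derived a narrow window for the fixation probability when the stem length is fixed. Here we close this window and determine the asymptotic extinction probability for all stem lengths, with no condition on the relative growth of the parameters. It follows that the best superstar on $N$ nodes has extinction probability $(c_r+o(1))N^{-1/3}$, where $r>1$ is the mutant fitness and $c_r$ is explicit. We then ask how well any unweighted directed graph can do. For $1<r\le\sqrt N$ the smallest possible extinction probability is $1/(1+(r-1)\sqrt N)$, up to absolute constant factors. This removes the factor $\log^{23}N$ from the best known amplifier and strengthens the known lower bound when selection is weak.
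\end{abstract}

\begin{keyword}
Moran process \sep evolutionary graph theory \sep amplifiers of selection \sep martingales
\end{keyword}
\end{frontmatter}

\section{Introduction}

A beneficial mutation starts in one individual, and is easily lost before its advantage can tell. How often this happens depends on who can replace whom. In the Moran process (Moran, 1958), a mutant of fitness $r>1$ in a large well-mixed population is lost with probability close to $1/r$. Lieberman et al.\ (2005) placed the population on a graph and proposed that certain graphs, among them the superstars, drive this probability to zero. Such families are called strong amplifiers.

The formula first proposed for superstars was refuted by D\'iaz et al.\ (2013). Jamieson-Lane and Hauert (2015) traced the error to the fact that mutants move along the stems in clusters, which they called trains. Using a separation of timescales, they obtained corrected upper and lower bounds for stems of fixed length. Galanis et al.\ (2017) regarded the arguments for amplification on superstars as heuristic. In the other direction, they proved that no family of superstars on $N$ nodes achieves extinction probability $o((N\log N)^{-1/3})$.

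Galanis et al.\ (2017) also introduced megastars, whose extinction probability is at most $N^{-1/2}\log^{23}N$ for large $N$. To our knowledge these remain the strongest unweighted amplifiers. Goldberg et al.\ (2019) showed that every strongly connected directed graph has extinction probability above $1/(5r\sqrt N)$. They settled the undirected case, where the optimal order is $N^{-1/3}$, but the logarithmic gap for directed graphs remained.

Here we determine the fixation probability on superstars asymptotically, characterize the superstars that amplify strongly, and find the best of them. We then close the gap for general directed graphs, in both $N$ and $r$.

\section{Model}

\subsection{Moran process on graphs}

Let $V$ be the node set of a strongly connected, unweighted directed graph without loops, with $N=|V|\ge2$. Each node holds a resident of fitness $1$ or a mutant of fitness $r>1$. Individuals reproduce at a rate equal to their fitness, and the offspring replaces a uniformly chosen downstream neighbour. The sequence of reproduction events is the usual discrete Moran process, so fixation probabilities are the same in both versions.

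Put $w_{uv}=1/(\text{out-degree of }u)$ if $u\to v$ is a link and $w_{uv}=0$ otherwise, and let $d_v=\sum_uw_{uv}$. The state is the set $S$ of mutants, and $\cL$ denotes the generator. We write $q(S)$ for the extinction probability from $S$, and $q(v)=q(\{v\})$. For a uniformly placed mutant the extinction and fixation probabilities are
\[
\zeta=\frac1N\sum_vq(v),\qquad \rho=1-\zeta .
\]

\subsection{Superstars}

A superstar has a root $o$ and $B$ branches. Each branch has a reservoir of $L$ nodes and a stem $v_1\to\dots\to v_H$, where $H\ge2$. The root links to all reservoir nodes, each reservoir node links to the node $v_1$ of its branch, and each $v_H$ links to the root. Thus $N=B(L+H)+1$.

A mutant at $v_2$ starts a \emph{train}, a block of consecutive mutants whose front advances at rate $r$ and whose rear advances at rate $1$. Let $T\le H$ be its expected length when the front reaches $v_H$, counting a train that vanishes earlier as having length zero. For example, $T=1$ for $H=2$ and $T=2r/(1+r)$ for $H=3$. Jamieson-Lane and Hauert (2015) express $T$ as a finite sum. For fixed $H$ and suitably coupled $B,L\to\infty$, their bounds are
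\begin{equation}\label{eq:old}
1-\frac1{r^4T}\le\rho\le1-\frac1{1+r^4T}.
\end{equation}
Our first result holds for every way of taking the limit. As usual, $a\sim b$ means $a/b\to1$.

\begin{theorem}\label{thm:super}
Fix $r>1$ and put $x=r^3T/((r-1)B)$. If $B\to\infty$ and $L\to\infty$, while $H\ge2$ varies arbitrarily, then
\begin{equation}\label{eq:main}
\zeta\sim\frac{L}{L+H}\,\frac1{r(r-1)B(1-e^{-x})}
+\frac{H}{L+H}\left(\frac1r+\frac{r-1}r\,\frac{1-e^{-x}}x\right).
\end{equation}
If $H$ is fixed, then $\rho\to1-1/(r^4T)$. If $H\to\infty$, then $x\sim r(r-1)H/B$.
\end{theorem}

So the lower end of the window \eqref{eq:old} is the exact limit. The two terms in \eqref{eq:main} come from mutants that start in a reservoir and in a stem. Balancing them gives the best superstar.

\begin{corollary}\label{cor:best}
Fix $r>1$. A sequence of superstars has $\rho\to1$ if and only if $B$, $H$ and $L/H$ all tend to infinity. The least extinction probability of a superstar with at most $N$ nodes is $(c_r+o(1))N^{-1/3}$, where
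\[
c_r=\frac3{r(r-1)}\,\min_{x>0}\left(\frac{x+(r-1)(1-e^{-x})}{4r(1-e^{-x})^2}\right)^{1/3}.
\]
\end{corollary}

\subsection{Optimal amplifiers}

Let $\zeta^*(N,r)$ be the minimum of $\zeta$ over all strongly connected directed graphs on $N$ nodes.

\begin{theorem}\label{thm:opt}
There is an absolute constant $C$ such that, for all $N\ge2$ and $1<r\le\sqrt N$,
\begin{equation}\label{eq:opt}
\frac1{20+10(r-1)\sqrt N}\le\zeta^*(N,r)\le\frac C{1+(r-1)\sqrt N}.
\end{equation}
The lower bound holds for all $r>1$. For fixed $r$ and $N\to\infty$,
\begin{equation}\label{eq:const}
\zeta^*(N,r)\le\frac{2(r+1)+o(1)}{r(r-1)\sqrt N}.
\end{equation}
Moreover, there is one sequence of graphs, independent of $r$, with $\zeta=O_r(N^{-1/2})$ for every $r>1$.
\end{theorem}

\section{Proof}\label{sec:proof}

This section proves Theorem~\ref{thm:super} and Corollary~\ref{cor:best}, with the longer calculations in the appendices. We follow a mutant down the stem in the manner of Jamieson-Lane and Hauert (2015). Write $R$ for the set of all reservoir nodes, $n=BL$ for its size, and $q_R$ for $q(u)$ with $u\in R$. Here and in the first three appendices, $c$, $C$ and implied constants depend only on $r$.

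We use the standard graphical construction (Harris, 1978). Each link $u\to v$ carries Poisson arrows of two kinds. Those of the first kind, at rate $w_{uv}$, copy the type of $u$ to $v$. Those of the second kind, at rate $(r-1)w_{uv}$, do so only if $u$ is a mutant. With the same arrows, the process started from $S\cup S'$ is the union of those started from $S$ and from $S'$. In particular, adding mutants cannot increase $q$.

\subsection{Forward bias}

We first show that once several reservoir nodes are mutants, little further analysis is needed. On any graph, the \emph{ancestral walk} jumps from $v$ to $u$ at rate $w_{uv}$. Let $\pi$ be its stationary measure, known as the reproductive value, scaled so that $\max_v\pi_v=1$. It is characterized by
\begin{equation}\label{eq:pi}
d_u\pi_u=\sum_vw_{uv}\pi_v .
\end{equation}
Write $\pi(S)=\sum_{v\in S}\pi_v$.

\begin{lemma}\label{lem:bias}
On every strongly connected graph, $q(S)\le r^{-\pi(S)}$. The expected time to fixation or extinction is at most $N^2/((r-1)\min_v\pi_v)$.
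\end{lemma}

For undirected graphs the first bound is due to Giakkoupis (2016, Lemma~6); see also Goldberg et al.\ (2020). Bounds of the second type appear in Brewster et al.\ (2023).

\begin{proof}
By \eqref{eq:pi}, the numbers $w_{uv}\pi_v$ form a flow that is conserved at every node. Hence the flows out of $S$ and into $S$ have the same value $\Phi(S)$. For $0\le a\le1$, convexity gives $r^a-1\le(r-1)a\le r(1-r^{-a})$. For $f(S)=r^{-\pi(S)}$ we therefore have
\[
\frac{\cL f}f=\sum_{u\notin S,\,v\in S}w_{uv}(r^{\pi_v}-1)-\sum_{u\in S,\,v\notin S}rw_{uv}(1-r^{-\pi_v})\le0 .
\]
Optional stopping gives the first bound. For the second, $\pi(S)$ lies in $[0,N]$, and until absorption it has drift $(r-1)\Phi(S)\ge(r-1)\min_v\pi_v/N$.
\end{proof}

On a superstar, \eqref{eq:pi} is solved by $\pi=1$ on $R$, $\pi=1/n$ at the top of each stem, and $\pi=1/B$ elsewhere. Thus for all $B,L,H$,
\begin{equation}\label{eq:bias}
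q(S)\le r^{-|S\cap R|}.
\end{equation}

\subsection{Timescales}

The reservoirs change slowly, so we begin with the \emph{open process}, in which all reservoir nodes are held resident. Its state is a set $Y$ of stem and root nodes, and its generator is $\cL_0$. An offspring of a mutant root is called an \emph{export}. It is counted, but not placed.

For the open process started from $Y$, let $Z$ be the total number of exports, and define
\[
h_z(Y)=1-\E z^Z\quad(0\le z<1),\qquad D(Y)=\E(\text{time until no mutant is left}).
\]
If each export is marked independently with probability $1-z$, then $h_z$ is the probability of at least one marked export. By the graphical construction, both $F=h_z$ and $F=D$ satisfy $F(\emptyset)=0$ and
\begin{equation}\label{eq:sub}
0\le F(Y\cup\{v\})-F(Y)\le F(v).
\end{equation}
Conditioning on the first event gives
\begin{equation}\label{eq:open}
\cL_0(1-h_z)=r(1-z)\one_{o\in Y}(1-h_z),\qquad \cL_0D=-\one_{Y\ne\emptyset}.
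\end{equation}

\subsection{Top of stem}

A lone mutant at $v_1$ is replaced at rate $L$ and reproduces at rate $r$. Hence $(L+r)h_z(v_1)=rh_z(\{v_1,v_2\})$ and $(L+r)D(v_1)=1+rD(\{v_1,v_2\})$. Also $D(v_2)\le H$, since the rear of a train makes at most $H-1$ steps and the root is then cleared at rate $B$. With \eqref{eq:sub} this gives
\begin{equation}\label{eq:top}
\frac r{L+r}h_z(v_2)\le h_z(v_1)\le\frac rLh_z(v_2),\qquad D(v_1)\le\frac{2rH}L .
\end{equation}

\subsection{Middle of stem}

Start the open process from $v_j$, where $j\ge2$, and put $i=H-j$. The node $v_H$ is a mutant during one time interval, possibly empty, of length $\Theta_j$. After arrival the train shortens at rate $1$, so $\E\Theta_2=T$.

Let $\sigma_1<\sigma_2<\cdots$ and $\sigma_1'<\sigma_2'<\cdots$ be the independent Poisson processes, of rates $r$ and $1$, that move the front and the rear, and put $\sigma_0=0$. Then $\Theta_j=\sigma'_{i+1}-\sigma_i$ if the length stays positive up to time $\sigma_i$, and $\Theta_j=0$ otherwise. Let $i\to\infty$ and put $\xi=\Theta_j/((1-1/r)i)$. The gambler's ruin formula and the law of large numbers give
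\[
\Prob(\xi>0)\to1-1/r,\qquad \E|\xi-\one_{\xi>0}|\to0 .
\]
In particular, $T\sim(1-1/r)^2H$ and $x\sim r(r-1)H/B$ as $H\to\infty$. For $a>0$, concavity places $(1-e^{-a\xi})/(1-e^{-a})$ between $\xi$ and $\one_{\xi>0}$. Therefore
\begin{equation}\label{eq:middle}
\E(1-e^{-a\xi})\sim(1-1/r)(1-e^{-a})\quad\text{uniformly in }a>0 .
\end{equation}

\subsection{Bottom of stem}

While $v_H$ is a mutant, exports occur at a rate close to $r^2/B$. More precisely, \ref{app:root} shows that for $B\ge r$ and $j\ge2$,
\begin{equation}\label{eq:bottom}
\E\bigl(1-e^{-r^2(1-z)\Theta_j/(B+2r)}\bigr)\le h_z(v_j)\le\E\bigl(1-e^{-r^2(1-z)\Theta_j/B}\bigr).
\end{equation}
If $B\to\infty$ and $H-j\to\infty$, then \eqref{eq:middle} and \eqref{eq:bottom} give, uniformly in $z$,
\begin{equation}\label{eq:h}
h_z(v_j)\sim(1-1/r)\bigl(1-e^{-(1-z)x(H-j)/H}\bigr).
\end{equation}

\subsection{Slow dynamics in reservoirs}

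A reservoir mutant is replaced at rate about $1/n$ and launches trains at rate about $r^2/L$. If all trains and mutants acted independently, its extinction probability $z$ would satisfy $(1-z)/n=(r^2/L)\,z\,h_z(v_2)$. This equation reads $\Psi(z)=1$, where
\[
\Psi(z)=\frac{r^2Bz\,h_z(v_2)}{1-z}=r^2Bz\sum_{i\ge0}\Prob(Z>i)z^i
\]
and $Z$ counts the exports of a train started at $v_2$. Note that $\Psi$ does not depend on $L$. The next result justifies this approximation uniformly in $B$ and $H$.

\begin{proposition}\label{prop:res}
For all $B\ge1$ and $H\ge2$, the equation $\Psi(z)=1$ has a unique root $z_*\in(0,1)$, and $c/\min(B,H)\le z_*\le1/r$. If $\varepsilon=H/L$ is small enough in terms of $r$, then
\[
|q_R-z_*|\le Cz_*\,\varepsilon\log(1/\varepsilon)+\varepsilon^2 .
\]
\end{proposition}

The proof, in \ref{app:res}, uses a supermartingale and a submartingale of the full process. By \eqref{eq:bias}, they are needed only until there are $O(\log(1/\varepsilon))$ reservoir mutants.

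\subsection{Fixation probability}

We now prove Theorem~\ref{thm:super}. Passing to subsequences, we may assume that $H$ is constant or tends to infinity, and that $H/L$ and $H/n$ converge in $[0,\infty]$.

If $H$ is constant, \eqref{eq:bottom} gives $\Psi(z)\sim r^4Tz$ uniformly in $z$, so $z_*\to1/(r^4T)$. Almost all nodes are in $R$. Proposition~\ref{prop:res} thus gives $\zeta\to1/(r^4T)$, which is also the limit of the right side of \eqref{eq:main}.

Now let $H\to\infty$. By \eqref{eq:h},
\[
1/z_*-1=r^2Bh_{z_*}(v_2)\sim r(r-1)B\bigl(1-e^{-(1-z_*)x}\bigr).
\]
As $z_*\le1/r$, the right side has order $\min(B,H)$. Hence $z_*\to0$ and
\begin{equation}\label{eq:zstar}
z_*\sim\frac1{r(r-1)B(1-e^{-x})}.
\end{equation}
Started from $v_j$ with $j\ge2$, the true and open processes agree until the first export. It follows that
\begin{equation}\label{eq:stemstart}
1-h_0(v_j)\le q(v_j)\le1-h_0(v_j)+q_R .
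\end{equation}
Provided $q_R\to0$, averaging \eqref{eq:h} over $j$ therefore yields
\begin{equation}\label{eq:stemavg}
\frac1H\sum_{j=1}^Hq(v_j)=\frac1r+\frac{r-1}r\,\frac{1-e^{-x}}x+o(1).
\end{equation}

If $H/L\to0$, Proposition~\ref{prop:res} gives $q_R=(1+o(1))z_*+o(H/L)$. Substituting this, \eqref{eq:zstar} and \eqref{eq:stemavg} into $N\zeta=BLq_R+B\sum_jq(v_j)+q(o)$ proves \eqref{eq:main}.

Otherwise the second term of \eqref{eq:main} is bounded away from zero and the first tends to zero. It then suffices that \eqref{eq:stemavg} holds and that $Lq_R/(L+H)\to0$. Both are shown in \ref{app:long}. \qed

\subsection{The best superstar}

We turn to Corollary~\ref{cor:best}. If $B,H,L/H\to\infty$, then $\zeta\to0$ by \eqref{eq:main}. Conversely, suppose $\zeta\to0$. A lone stem mutant is replaced before reproducing with probability at least $1/(1+r)$, so $H/L\to0$. Then $q_R\to0$, and Proposition~\ref{prop:res} forces $\min(B,H)\to\infty$.

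Along any such sequence $N\sim BL$ and $H/L\sim xB^2/(r(r-1)N)$. Thus
\[
r(r-1)\zeta\sim\frac aB+\frac{bB^2}N,\qquad a=\frac1{1-e^{-x}},\quad b=\frac{x+(r-1)(1-e^{-x})}r .
\]
The right side is at least $3(a^2b/(4N))^{1/3}$, with equality at $B=(aN/(2b))^{1/3}$. This gives $\zeta\ge(c_r-o(1))N^{-1/3}$. The minimum defining $c_r$ is attained, because $a^2b\to\infty$ as $x\to0$ or $x\to\infty$. To achieve it, take the minimizing $x$, this value of $B$, and $H=xB/(r(r-1))$, rounded to integers. Then take the largest $L$ that gives at most $N$ nodes. \qed

\section{Beyond superstars}

This section proves Theorem~\ref{thm:opt}. Put $s=r-1$.

\subsection{Lower bound on fixation probability}

A superstar pays for a separate stem in every branch, and a megastar for a separate clique. It is cheaper to let many feeder nodes share one clique. A shared clique already appears in the undirected incubators of Goldberg et al.\ (2019). We combine it with the root and feeders of the megastar.

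The graph has a root, one reservoir of $n$ nodes, and one or more \emph{modules}. Each module consists of some feeders and a clique. Let $\Lambda$ be the total number of feeders. The links are as follows:
\begin{itemize}
\item the root links to every reservoir node;
\item every reservoir node links to every feeder;
\item every feeder links to every node of the clique in its module;
\item every clique node links to the rest of its clique and to the root.
\end{itemize}

\begin{lemma}\label{lem:module}
Consider a module with $\ell$ feeders and $m$ clique nodes. Let $1\le J<m$ be an integer and suppose $\frac1r\bigl(1+\frac\ell{m-J}\bigr)\le\lambda<1$. Put $\delta=(r/s)N^{13}\lambda^{J-1}$. Then $q(v)\le\lambda+\delta$ for every node $v$ of this clique, and for every reservoir node $u$,
\[
q(u)\le\frac{n+r+r\Lambda}n\cdot\frac1{r^2\ell(1-J/m)(1-\lambda)}+\delta .
\]
\end{lemma}

The proof is in \ref{app:module}. We apply the lemma three times. In each case the reservoir takes up all remaining nodes.

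\paragraph{All $r\le\sqrt N$}
The upper bound in \eqref{eq:opt} is trivial when $s\sqrt N$ is bounded. So assume that $s\sqrt N$, and hence $N$, exceeds a large absolute constant. Take one module with
\[
\ell=\lceil\sqrt N/r\rceil,\qquad J=\lceil4r\sqrt N/s\rceil,\qquad m=2J,\qquad \lambda=\frac1r\Bigl(1+\frac s{2r}\Bigr).
\]
Then $n\ge N/2$, $\ell/J\le s/(2r)$, $\lambda\le2/r$ and $1-\lambda\ge s/(2r)$. Moreover $\lambda^{J-1}\le e^{1-2\sqrt N}$ and $r/s\le1+\sqrt N$, so $\delta\le1/N$. In the bound
\begin{equation}\label{eq:total}
N\zeta\le n\,q(u)+m(\lambda+\delta)+\ell+1,
\end{equation}
every term is therefore at most an absolute constant times $\sqrt N/s$.

\paragraph{Fixed $r$}
Take one module with $\ell\sim\sqrt N/r$ and $m\sim\ell(r+1)/(r-1)$. Let $J=\lceil N^{1/4}\rceil$ and let $\lambda$ be as small as permitted. Then $\lambda\to2/(r+1)$ and $N\delta\to0$. Each of $n\,q(u)$ and $m\lambda+\ell$ is at most $(1+o(1))\ell(r+1)/(r-1)$, so \eqref{eq:total} gives \eqref{eq:const}.

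\paragraph{Unknown $r$}
For each $i\ge1$ with $4^i\le\sqrt N$, take a module with $\lfloor4^{-i}\sqrt N\rfloor$ feeders and $\lfloor2^{-i}\sqrt N\rfloor$ clique nodes. Only $O(\sqrt N)$ nodes lie outside the reservoir. Given $r>1$, fix $i$ with $1+2^{-i}<r$, and apply Lemma~\ref{lem:module} to module $i$ with $J=\lceil N^{1/4}\rceil$. This gives $q(u)=O_r(N^{-1/2})$, and hence $\zeta=O_r(N^{-1/2})$.

\subsection{Upper bound on fixation probability}

Goldberg et al.\ (2019, Theorem~1) proved that $\zeta>1/(5r\sqrt N)$ for every $r>1$ and every strongly connected directed graph with $N\ge2$ nodes. This implies the lower bound in \eqref{eq:opt} when $r\ge2$.

For $r<2$ we need to gain a factor $1/s$. The idea is that in a good amplifier few nodes have an appreciable extinction probability, and only time spent on these nodes needs to be charged to selection. Switching selection off costs relative entropy $O(s^2)$ per mutant and unit of time. The neutral process can be computed exactly. \ref{app:neutral} carries this out and completes the proof of Theorem~\ref{thm:opt}.

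\section{Conclusion}

The train length of Jamieson-Lane and Hauert (2015) determines the limiting fixation probability on superstars exactly: for fixed $H$ it is $1-1/(r^4T)$. For $H=3$, the case of the counterexample of D\'iaz et al.\ (2013), this is $1-(1+r)/(2r^5)$. Superstars are strong amplifiers, and they also suppress deleterious mutants exponentially well (\ref{app:del}).

For a given population size, however, long stems are costly because mutants may start in them. As an example, take $r=2$. The best superstar has $B\approx0.80N^{1/3}$ and $H\approx0.65N^{1/3}$, and loses the mutant with probability about $1.17N^{-1/3}$. A shared clique reduces this to at most $(3+o(1))N^{-1/2}$, and no unweighted graph does better by more than a constant factor.

Theorem~\ref{thm:opt} also identifies the weakest selection that structure can amplify. A small advantage $s=s(N)$ can be made to fix with probability tending to one if and only if $s\sqrt N\to\infty$. We have not determined the exact leading constant of $\zeta^*(N,r)$, and we do not claim that the constant in \eqref{eq:const} is optimal.

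\section*{References}
\begingroup\small\parindent0pt\parskip3pt
Brewster, D.A., Nowak, M.A., Tkadlec, J., 2023. Fixation times on directed graphs. arXiv:2308.02762.

Dewan, V., Muirhead, S., 2023. Upper bounds on the one-arm exponent for dependent percolation models. \emph{Probab. Theory Relat. Fields} 185, 41--88.

D\'iaz, J., Goldberg, L.A., Mertzios, G.B., Richerby, D., Serna, M., Spirakis, P.G., 2013. On the fixation probability of superstars. \emph{Proc. R. Soc. A} 469, 20130193.

Galanis, A., G\"obel, A., Goldberg, L.A., Lapinskas, J., Richerby, D., 2017. Amplifiers for the Moran process. \emph{J. ACM} 64. arXiv:1512.05632.

Giakkoupis, G., 2016. Amplifiers and suppressors of selection for the Moran process on undirected graphs. arXiv:1611.01585.

Goldberg, L.A., Lapinskas, J., Lengler, J., Meier, F., Panagiotou, K., Pfister, P., 2019. Asymptotically optimal amplifiers for the Moran process. \emph{Theor. Comput. Sci.} 758. arXiv:1611.04209.

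Goldberg, L.A., Lapinskas, J., Richerby, D., 2020. Phase transitions of the Moran process and algorithmic consequences. \emph{Random Struct. Algorithms} 56. arXiv:1804.02293.

Harris, T.E., 1978. Additive set-valued Markov processes and graphical methods. \emph{Ann. Probab.} 6, 355--378.

Jamieson-Lane, A., Hauert, C., 2015. Fixation probabilities on superstars, revisited and revised. \emph{J. Theor. Biol.} 382. arXiv:1312.6333.

Lieberman, E., Hauert, C., Nowak, M.A., 2005. Evolutionary dynamics on graphs. \emph{Nature} 433, 312--316.

Moran, P.A.P., 1958. Random processes in genetics. \emph{Proc. Camb. Phil. Soc.} 54, 60--71.
\par\endgroup

\appendix

\section{Trains at the root}\label{app:root}

We prove \eqref{eq:bottom}. In the open process the stem evolves independently of the root, so we may condition on its history. Marked exports occur at rate $\kappa=r(1-z)$ while the root is a mutant.

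Suppose $v_H$ will remain a mutant for a further time $t$. Let $f_0(t)$ and $f_1(t)$ be the probabilities of no further marked export when the root is a resident and a mutant, respectively. Then $h_z(v_j)=1-\E f_0(\Theta_j)$, and
\[
f_0'=r(f_1-f_0),\quad f_1'=(B-1)(f_0-f_1)-\kappa f_1,\quad f_0(0)=1,\quad f_1(0)=\frac B{B+\kappa}.
\]
The off-diagonal coefficients are nonnegative, so subsolutions and supersolutions bound the solution.

The pair $g_0=e^{-\mu t}$, $g_1=(1-\mu/r)e^{-\mu t}$ satisfies the first equation, and
\[
g_1'-(B-1)(g_0-g_1)+\kappa g_1=\frac{e^{-\mu t}}r\bigl[\mu^2-(B-1+r+\kappa)\mu+r\kappa\bigr].
\]
For $\mu=r\kappa/B\le\kappa$, the bracket is $\mu(\mu+1-r-\kappa)\le0$ and $g_1(0)\le f_1(0)$. Hence $g_0\le f_0$. For $\mu=r\kappa/(B+2r)$, the bracket is $\mu(\mu+1+r-\kappa)\ge0$ and $g_1(0)\ge f_1(0)$. Hence $g_0\ge f_0$. \qed

\section{Bounds for a reservoir mutant}\label{app:res}

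We prove Proposition~\ref{prop:res}.

\subsection{Choice of parameters}

The function $\Psi(z)/z$ is positive, continuous and nondecreasing on $(0,1)$, so $\Psi=1$ has at most one root. For now, define $z_*$ as the largest $z\le r^{-1/2}$ with $\Psi(z)\le1$. In this range $\Psi(z)\le CBz$, since $h_z\le1$. If $B\ge r$, then \eqref{eq:bottom} also gives $\Psi(z)\le r^4Hz$. Hence $z_*\ge c/\min(B,H)$.

Put
\[
K=\lceil4\log_r(1/\varepsilon)\rceil,\qquad \eta=C_1K\varepsilon,\qquad z_\pm=(1\pm\eta)z_*,
\]
where $C_1$ is large in terms of $r$. For small $\varepsilon$ we have $2\le K\le n$ and $z_*/2\le z_\pm\le r^{-1/4}$. Below, $z$ is one of $z_\pm$ and $h=h_z$.

From any state of the open process, each stem is cleared within a time $X$ that is a sum of $H$ independent exponentials of rate at least $1$. Since $\E e^{X/2}\le2^H$, Jensen's inequality bounds the expected maximum over the $B$ stems by $2\log(2^HB)$. The root is then cleared at rate $B$. So $D\le2(H+\log B)$, and
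\begin{equation}\label{eq:Dmax}
\frac{\max_YD(Y)}{nz}\le C\,\frac{(H+\log B)\min(B,H)}{BL}\le C\varepsilon .
\end{equation}

\subsection{Drift estimates}

Consider a state of the true process with $k<K$ reservoir mutants, and let $Y$ be the set of the other mutants. For any function $F(Y)$,
\[
z^{-k}\cL(z^kF)=\cL_0F+\cI F+(1-z)\Bigl[\frac k{nz}\one_{o\notin Y}-r\Bigl(1-\frac kn\Bigr)\one_{o\in Y}\Bigr]F .
\]
Here $\cI F$ has one term for each reservoir mutant. If $v_1$ is the top of that mutant's stem, the term is $r[F(Y\cup\{v_1\})-F(Y)]$ when $v_1\notin Y$, and $F(Y)-F(Y\setminus\{v_1\})$ when $v_1\in Y$. For $F=h$ and $F=D$, \eqref{eq:sub} gives
\[
0\le\cI F\le rkF(v_1),
\]
with equality on the right when $Y=\emptyset$. By \eqref{eq:top},
\[
rk\,h(v_1)=\frac{k(1-z)}{nz}\,\widetilde\Psi,\qquad\text{where}\quad(1-r\varepsilon)\Psi(z)\le\widetilde\Psi\le\Psi(z).
\]

Let $P_1=z^{-k}\cL(z^k(1-h))$ and $P_2=z^{-k}\cL(z^kD)$. From \eqref{eq:open},
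\[
P_1=\frac{k(1-z)}n\Bigl[\frac1z\one_{o\notin Y}+r\one_{o\in Y}\Bigr](1-h)-\cI h .
\]
Using \eqref{eq:open}, \eqref{eq:top} and \eqref{eq:Dmax} for $P_2$, we obtain
\begin{align}
Y=\emptyset:&\quad P_1=\frac{k(1-z)}{nz}(1-\widetilde\Psi),&&0\le P_2\le2r^2k\varepsilon;\label{eq:empty}\\
Y\ne\emptyset:&\quad-\frac{k}{nz}\Psi(z)\le P_1\le\frac{rk}{nz},&&P_2\le-1+CK\varepsilon\le-\tfrac12 .\label{eq:busy}
\end{align}

Define
\[
f_\pm=z^k(1-h\pm\beta D),\qquad\text{with }z=z_\pm\text{ and }\beta=\frac{2rK}{nz}.
\]
Then $z^{-k}\cL f_\pm=P_1\pm\beta P_2$. Start from a single reservoir mutant, and stop at extinction or when $k=K$. Let $p$ be the probability that extinction comes first. By \eqref{eq:bias}, $p\le q_R\le p+r^{-K}$. Initially $f_\pm=z_\pm$, and at extinction $f_\pm=1$.

\subsection{Lower bound on extinction}

We have $\Psi(z_-)\le1-\eta$. If $Y\ne\emptyset$, then \eqref{eq:busy} gives $P_1-\beta P_2\ge(rK-k)/(nz)\ge0$. If $Y=\emptyset$, then \eqref{eq:empty} gives
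\[
P_1-\beta P_2\ge\frac k{nz}\bigl[(1-z)\eta-4r^3K\varepsilon\bigr]\ge0
\]
for large $C_1$. So $f_-$ is a submartingale up to the stopping time. When $k=K$ we have $f_-\le z_-^K\le r^{-K/2}\le\varepsilon^2$. Optional stopping gives
\[
q_R\ge p\ge(1-\eta)z_*-\varepsilon^2 .
\]

Now let $L\to\infty$ with $B$ and $H$ fixed. Since $q_R\le1/r$ by \eqref{eq:bias}, and $z_*$ does not depend on $L$, we get $z_*\le1/r<r^{-1/2}$. Hence $\Psi(z_*)=1$.

\subsection{Upper bound on extinction}

It follows that $\Psi(z_+)\ge1+\eta$. If $Y\ne\emptyset$, then $P_1+\beta P_2\le r(k-K)/(nz)\le0$. If $Y=\emptyset$, then
\[
P_1+\beta P_2\le\frac k{nz}\bigl[(1-z)(2r\varepsilon-\eta)+4r^3K\varepsilon\bigr]\le0
\]
for large $C_1$. So $f_+$ is a nonnegative supermartingale up to the stopping time, and $p\le z_+$. Thus $q_R\le(1+\eta)z_*+\varepsilon^2$. \qed

\section{Long stems}\label{app:long}

Suppose $B,L\to\infty$ with $H/L$ bounded away from zero. Implied constants here may also depend on that lower bound.

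We compare the true process with a smaller one, which uses the same arrows but has some mutants deleted. Fix $K$. Suppose that, with probability at least $p-o(1)$, the smaller process makes its first $K$ exports within a window of length $t=o(n)$. In the true process each export places a reservoir mutant, whose node is hit by another arrow within time $t$ with probability at most $rt/n$. So with probability at least $p-o(1)$, there are $K$ reservoir mutants at once. By \eqref{eq:bias}, the extinction probability is at most
\begin{equation}\label{eq:window}
1-p+r^{-K}+o(1).
\end{equation}

\paragraph{The case $H=o(n)$}
Start from $u\in R$ and run successive trials. A trial waits until $u$ has passed a mutant through $v_1$ to $v_2$. It then follows the open process from $\{v_2\}$ until no mutant is left. The true process dominates these trials until $u$ is hit by an arrow, which happens within time $o(n)$ only with probability $o(1)$.

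The trials are independent and have mean duration $O(L+H)=O(H)$. By \eqref{eq:h}, each exports with probability $h_0(v_2)\ge c\min(1,H/B)$. By Wald's identity, $K$ exports take expected time $O(K(H+B))=o(n)$. Markov's inequality gives \eqref{eq:window} with $p=1$. As $K$ is arbitrary, $q_R\to0$, and \eqref{eq:stemavg} follows as in Section~\ref{sec:proof}.

\paragraph{The case where $H/n$ is bounded away from zero}
Now $L/(L+H)\to0$ and $x\to\infty$. Fix $a>0$ and run the open process from $v_j$, where $2\le j\le(1-a)H$. With probability $1-1/r-o(1)$ we have $\Theta_j\ge B\sqrt L$. While $v_H$ is a mutant, the expected wait for each export is $O(B)$. So \eqref{eq:window} holds with $t=B\sqrt L$ and $p=1-1/r$.

Hence $q(v_j)\le1/r+o(1)$, uniformly in these $j$. The reverse inequality follows from \eqref{eq:h} and \eqref{eq:stemstart}. Letting $a\to0$ gives \eqref{eq:stemavg}. \qed

\section{Feeders and cliques}\label{app:module}

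We prove Lemma~\ref{lem:module}. Fix a reservoir node $u$. In a state $S$, let $a=\one_{u\in S}$, and let $y$ and $j$ be the numbers of mutant feeders and mutant clique nodes in the chosen module. Put $\gamma=r(1-J/m)(1-\lambda)$, and define $\alpha,\beta\in(0,1)$ by
\[
\frac1\beta-1=\frac{\Lambda\gamma}{n+r},\qquad
\frac1\alpha-1=\frac{rn\ell(1-\beta)}\Lambda=\frac{rn\ell\gamma}{n+r+\Lambda\gamma}.
\]
Let $f(S)=\alpha^a\beta^y\lambda^{\min(j,J)}$. This function decreases as mutants are added. To bound $\cL f$ from above, we may therefore omit mutant births and overcount deaths. For $j<J$,
\begin{align*}
\frac{\cL f}f\le{}&a\Bigl[\frac1n\Bigl(\frac1\alpha-1\Bigr)-\frac{r(\ell-y)}\Lambda(1-\beta)\Bigr]
+y\Bigl[\frac n\Lambda\Bigl(\frac1\beta-1\Bigr)-\gamma\Bigr]\\
&+\frac jm(1-\lambda)\Bigl[\frac{m-j+\ell}\lambda-r(m-j)\Bigr].
\end{align*}
The first term equals $ary(1-\beta)/\Lambda$, and the second equals $-ry(1/\beta-1)/\Lambda$. Their sum is at most $0$. The last term is at most $0$ by the choice of $\lambda$. Thus $\cL f\le0$ for $j<J$. For $j\ge J$, every state reachable in one step has $f\le\lambda^{J-1}$, so $\cL f\le rN\lambda^{J-1}$.

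By \eqref{eq:pi}, $\pi_v\ge\pi_{v'}/N^2$ for every link $v\to v'$. Every node reaches every other within five links, so $\min\pi\ge N^{-10}$. By Lemma~\ref{lem:bias}, the expected absorption time is at most $N^{12}/s$. Since $f\ge0$ and $f(\emptyset)=1$, Dynkin's formula gives $q(S)\le f(S)+\delta$. Taking $S=\{v\}$ and $S=\{u\}$, and using $\gamma\le r$, proves the lemma. \qed

\section{Comparison with neutral drift}\label{app:neutral}

We prove the lower bound in \eqref{eq:opt} for $1<r\le2$ on an arbitrary strongly connected graph. The argument is a change of measure, written in terms of generators. Relative entropy is used in a similar spirit for percolation by Dewan and Muirhead (2023).

Put
\[
Q=\sum_vq(v)=N\zeta,\qquad R=\{u:q(u)\le1/10\},\qquad W=V\setminus R .
\]
Then $|W|\le10Q$. We may assume $20Q<N$, since otherwise $\zeta\ge1/20$. So $|W|<N/2$ and $|R|\ge2$.

For $v\in V$ and $u\in R$, let $\mu_v(u)$ be the probability that the ancestral walk from $v$ first meets $R$ at $u$. For $v\in R$ this means $\mu_v(u)=\one_{v=u}$. Define
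\[
m_u=\sum_{v\in W}\mu_v(u),\qquad a_u=\sum_vw_{vu}(1-\mu_v(u)),\qquad b_u(v)=\sum_{u'\in R\setminus\{u\}}w_{vu'} .
\]
Since $\sum_{u\in R}\mu_v(u)=1$ for every $v$, exchanging the order of summation gives
\begin{equation}\label{eq:sums}
\sum_{u\in R}m_u=|W|,\qquad \sum_{u\in R}\sum_v\mu_v(u)b_u(v)=\sum_{u\in R}a_u .
\end{equation}

\subsection{The neutral process}

Fix $u\in R$. Run the process with $r=1$ from $\{u\}$, holding every node of $R\setminus\{u\}$ resident, and call its generator $\widetilde\cL$. By strong connectivity it dies out in finite expected time. Let $\Gamma(v)$ be the expected total time for which $v$ is a mutant.

For $v\in W\cup\{u\}$, the drift of $\one_{v\in S}$ is $\sum_yw_{yv}(\one_{y\in S}-\one_{v\in S})$. Integrating over time gives
\[
\sum_yw_{yv}\bigl(\Gamma(y)-\Gamma(v)\bigr)=-\one_{v=u}.
\]
So $\Gamma$ is harmonic on $W$ for the ancestral walk, and it vanishes on $R\setminus\{u\}$. Hence $\Gamma(v)=\mu_v(u)\Gamma(u)$, and the equation at $u$ gives $\Gamma(u)=1/a_u$.

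Let $t_u$ be the expected time spent in the state $\{u\}$, and put $\theta_u=d_ut_u$. This is the expected number of jumps from $\{u\}$ to $\emptyset$, so $0\le\theta_u\le1$. Also $t_u\ge\Gamma(u)-\sum_{v\in W}\Gamma(v)$, and $d_u\ge1/N$ because the graph is unweighted. Therefore
\begin{equation}\label{eq:theta}
a_u\theta_u\ge\frac{(1-m_u)_+}N .
\end{equation}

\subsection{The cost of selection}

Let $\phi(S)=-\log q(S)$, which is finite for $S\subseteq W\cup\{u\}$. Divide the equation $\cL q(S)=0$ by $q(S)$. A transition that changes $\phi$ by $\Delta$ then contributes its rate times $e^{-\Delta}-1$. For deaths, and for births in $W\cup\{u\}$, we use respectively
\[
e^{-\Delta}-1\ge-\Delta,\qquad r(e^{-\Delta}-1)\ge-\Delta-(r-1-\log r)\ge-\Delta-s^2/2 .
\]
A birth in $R\setminus\{u\}$ contributes at least minus its rate. If $S\ne\{u\}$, then $|S|\le2|S\cap W|$, and so
\begin{equation}\label{eq:general}
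\widetilde\cL\phi(S)\ge-s^2|S\cap W|-r\sum_{v\in S}b_u(v).
\end{equation}

In the state $\{u\}$ we keep the death term exactly. With $\Delta_v=\phi(\{u,v\})-\phi(u)$, the same equation gives
\[
d_u\frac{1-q(u)}{q(u)}\le r\sum_{v\in W}w_{uv}\Delta_v+rb_u(u).
\]
Consequently
\begin{equation}\label{eq:single}
\widetilde\cL\phi(\{u\})=\sum_{v\in W}w_{uv}\Delta_v-d_u\phi(u)
\ge d_u\Bigl[\frac{1-q(u)}{rq(u)}-\phi(u)\Bigr]-rb_u(u).
\end{equation}

Dynkin's formula gives $-\phi(u)=\E\int_0^\infty\widetilde\cL\phi(S_t)\,dt$ for the neutral process. Insert \eqref{eq:general} and \eqref{eq:single}, and multiply by $a_u$, to obtain
\[
a_u\Bigl[(1-\theta_u)\phi(u)+\theta_u\frac{1-q(u)}{rq(u)}\Bigr]\le s^2m_u+r\sum_v\mu_v(u)b_u(v).
\]

\subsection{Summing over nodes}

By \eqref{eq:sums}, summing over $u\in R$ gives
\[
\sum_{u\in R}a_u\Bigl[(1-\theta_u)\bigl(\phi(u)-r\bigr)+\theta_u\Bigl(\frac{1-q(u)}{rq(u)}-r\Bigr)\Bigr]\le s^2|W| .
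\]
Since $q(u)\le1/10$ and $r\le2$, we have $\phi(u)\ge r$ and $\frac{1-q(u)}{rq(u)}-r\ge\frac1{4q(u)}$. With \eqref{eq:theta}, this yields
\[
\sum_{u\in R}\frac{(1-m_u)_+}{q(u)}\le4Ns^2|W|\le40Ns^2Q .
\]
On the other hand, $(1-m_u)_+\le1$. By Cauchy--Schwarz and \eqref{eq:sums}, the left side is at least
\[
\frac1Q\Bigl(\sum_{u\in R}(1-m_u)_+\Bigr)^2\ge\frac{(N-2|W|)^2}Q\ge\frac{(N-20Q)^2}Q .
\]
Thus $N-20Q\le\sqrt{40N}\,sQ$, and
\[
\zeta=\frac QN\ge\frac1{20+\sqrt{40}\,s\sqrt N}\ge\frac1{20+10s\sqrt N}.
\]
This completes the proof. \qed

\section{Deleterious mutations, $r<1$}\label{app:del}

If $r<1$, the residents have relative fitness $1/r>1$, and fixation of the mutant is extinction of the residents. A single mutant on a superstar leaves at least $BL-1$ residents in the reservoirs. Applying \eqref{eq:bias} to the residents gives $\rho\le r^{BL-1}$ for all $B$, $L$ and $H$.

\end{document}
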